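\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\he{\hat\eps}
\def\hp{\hat\phi}
\def\dd{\partial}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\C{\mathbb C}
\def\A{{\cal A}}
\def\U{{\cal U}}
\def\V{{\cal V}}
\def\J{{\cal J}}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\Zr{Z_{\rm reg}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\pair#1#2{\langle#1|#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\Res}{Res}

\title{\bf Generating function of correlators in the XXX chain
for an arbitrary simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the XXX chain built on the Yangian of any simple Lie algebra we compute
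a generating function of all matrix elements of monodromy operators between
off-shell Bethe vectors. The parameters of expansion do not commute. For
scalar products the result is an ordered exponential, which yields a quantum
version of Sklyanin's $\Lambda$-representation. For $sl_2$ its exponent
contains the same logarithm as in the Gaudin model. As applications we prove,
for all simple Lie algebras at once, that on-shell Bethe vectors are
eigenvectors of the transfer matrices and that their norms are given by
Gaudin's determinant.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Bethe ansatz reduces the spectrum of an integrable chain to algebraic
equations. The calculation of matrix elements between Bethe vectors is a
separate and harder problem. Two lines of work on it are relevant here.

The first starts with Korepin \cite{Kor}, who expanded the $gl_2$ scalar
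product as a sum over partitions and proved the determinant formula for the
norm conjectured in \cite{GMW}. The norm formula was then obtained for $gl_3$
\cite{Res} and $gl_n$ \cite{TV}, and both formulas for $gl(m|n)$ and
$U_q(\widehat{gl}_n)$ \cite{HLPRS} and for $o_{2n+1}$ \cite{LPR1}. These proofs
use a particular $R$-matrix and have to be redone for each series. Bethe
vectors themselves are known more widely. They have been constructed for all
four classical series \cite{LPR2} and, geometrically, for quiver varieties
\cite{AO}, and universal weight functions exist for all untwisted quantum
affine algebras \cite{EKP}. In the Gaudin limit, norms in higher rank are
computed in \cite{MV,Var}. For the chains, however, we know of no earlier sum
formula or proof of the norm formula for the series $C$ and $D$ in general
rank, or for any exceptional algebra.

The second line is due to Sklyanin \cite{Skl}. In the $sl_2$ Gaudin model he
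collected all correlators into one generating function and computed it by a
Gauss decomposition in the loop group. For scalar products his answer is
\begin{equation}\label{skl}
 \exp\Bigl(-\oint\frac{dz}{2\pi i}\,\lambda(z)\ln\bigl(1+\eps(z)\phi(z)\bigr)\Bigr).
\end{equation}
Its expansion, the $\Lambda$-representation, is a polynomial in the divided
differences of the highest weight $\lambda(z)$. Sklyanin asked whether the
generating function and the $\Lambda$-representation have analogues for the
XXX and XXZ chains. He also pointed out, on the example of $U_q(sl_2)$, that
the parameters of expansion cease to commute.

We answer this question for the XXX chain, and do so for every simple Lie
algebra $\g$ and every finite-dimensional auxiliary space. The method also
gives the eigenvector property and the norm formula without any case
analysis. The main external ingredient is the twist relating the standard and
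Drinfeld coproducts of the Yangian, constructed by Gautam, Toledano Laredo
and Wendlandt \cite{GTW}. The idea that such a twist governs Bethe vectors is
due to Enriquez, Khoroshkin and Pakuliak \cite{EKP}.

Section 2 defines the model and states the theorems on eigenvectors and
norms. Section 3 states the main results, the generating function and the
$\Lambda$-representation. They are proved in Section 4, which begins with the
one-particle case. Section 5 proves the theorems of Section 2, and Section 6
lists what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Description of the model}

Our conventions for the Yangian are those of \cite{GTW}. Let $\g$ have Cartan
subalgebra $\h$ and simple roots $\alpha_i$, the short roots having square
length $2$. Fix $\hbar\ne0$ and put $c_{ij}=\hbar(\alpha_i,\alpha_j)/2$.
The Yangian $Y$ is generated by the coefficients of the series
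\[
 \xi_i(z)=1+\hbar\sum_{n\ge0}\xi_{i,n}z^{-n-1},\qquad
 x_i^\pm(z)=\hbar\sum_{n\ge0}x^\pm_{i,n}z^{-n-1},
\]
which are rational functions on any finite-dimensional module. The $\xi_{i,n}$
commute, and $[x^+_{i,n},x^-_{j,m}]=\delta_{ij}\xi_{i,n+m}$. By the
Poincar\'e--Birkhoff--Witt theorem \cite{Lev}, the subalgebra $Y^\pm$ generated
by the $x^\pm_{i,n}$ has the defining relations
\begin{gather}
 [x^\pm_{i,n+1},x^\pm_{j,m}]-[x^\pm_{i,n},x^\pm_{j,m+1}]
 =\pm c_{ij}(x^\pm_{i,n}x^\pm_{j,m}+x^\pm_{j,m}x^\pm_{i,n}),\label{quad}\\
 \mathop{\rm Sym}_{n_1,\dots,n_k}
 [x^\pm_{i,n_1},\dots[x^\pm_{i,n_k},x^\pm_{j,m}]\dots]=0,
 \qquad i\ne j,\quad k=1-2c_{ij}/c_{ii}.\label{serre}
\end{gather}
The elements $x_i^\pm=x^\pm_{i,0}$ generate $\g\subset Y$. We extend them to
root vectors $x^\pm_\beta$, $\beta>0$, with $(x^+_\beta,x^-_\beta)=1$. The linear
map $T:\h\to Y$ with $T(\xi_{i,0})=\xi_{i,1}-\hbar\xi_{i,0}^2/2$ satisfies
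\begin{equation}\label{shift}
 [T(h),x^\pm_{i,n}]=\pm\alpha_i(h)\,x^\pm_{i,n+1}.
\end{equation}
For two families $a_\beta$, $b_\beta$ put
$r_h(a,b)=\hbar\sum_{\beta>0}\beta(h)\,a_\beta b_\beta$.
The elements of $\g$ are primitive for the coproduct, and
\begin{equation}\label{cop}
 \Delta T(h)=T(h)\otimes1+1\otimes T(h)-r_h(x^-\otimes1,1\otimes x^+).
\end{equation}
When $h$ is omitted from the notation, it is the element with $\alpha_i(h)=1$
for all $i$.

All modules below are finite-dimensional. The space of states is a module $M$
with a weight of multiplicity one that is higher than all its other weights,
for example any tensor product of irreducible modules. Let $\ket0$ be a vector
of this weight and $\bra0$ the corresponding coordinate functional. Then
\[
 x^+_i(z)\ket0=0,\quad \bra0x^-_i(z)=0,\quad
 \xi_i(z)\ket0=\psi_i(z)\ket0,\quad \bra0\xi_i(z)=\psi_i(z)\bra0 .
\]
We denote by $T_0$ the eigenvalue of $T$ on $\ket0$.

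A {\em monodromy matrix} with auxiliary module $X$ is any
$L\in\End(X\otimes M)$ such that
\begin{equation}\label{mon}
 L\,\Delta(y)=\Delta^{\rm op}(y)\,L,\qquad y\in Y.
\end{equation}
The usual product of $R$-matrices along the chain has this property, the
spectral parameter being part of $X$. So does a product $L_1L_2\cdots L_n$,
with $X=X_1\otimes\dots\otimes X_n$. Hence the entries of $L$, for varying $X$,
include all products of monodromy operators. For a twist $\kappa=\exp h_0$,
$h_0\in\h$, put
\[
 t_X=\tr_X(\kappa L),\qquad \kappa_i=e^{\alpha_i(h_0)},\qquad
 L_0=\bra0L\ket0\in\End X,
\]
where $\kappa$ acts on $X$. The operators $t_X$ are the transfer matrices.

We now introduce the parameters of expansion. Let $\U$ and $\V$ be disjoint
finite sets of independent variables, each carrying a {\em colour} $i$. The
variables of colour $i$ form the subsets $\U_i$, $\V_i$. For variables $v,w$ of
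colours $i,j$ we write $\alpha_v=\alpha_i$, $\kappa_v=\kappa_i$,
$\psi(v)=\psi_i(v)$, $\xi(v)=\xi_i(v)$, $c_{vw}=c_{ij}$ and
\[
 f(v,w)=1+\frac{c_{vw}}{v-w}.
\]
A set in an argument of $f$, $\psi$ or $\xi$ means the product over its elements.

Let $\A$ be the associative algebra over the field $\C(\U,\V)$ with basis
$\eps_I\phi_J$, $I\subset\U$, $J\subset\V$, in which the $\eps$'s commute with
the $\phi$'s and
\begin{equation}\label{alg}
 \eps_I\eps_{I'}=f(I',I)\,\eps_{I\cup I'},\qquad
 \phi_J\phi_{J'}=f(J,J')\,\phi_{J\cup J'}
\end{equation}
for disjoint sets. For overlapping sets the products are zero. The coefficient
of $\eps_I\phi_J$ in $P$ is denoted by $P_{I,J}$, and $P_{\emptyset,\emptyset}$ is
the {\em constant term}. For functions $a$ on $\U$ and $b$ on $\V$, we write
$P(a\eps,b\phi)$ for the image of $P$ under the substitution
$\eps_u\mapsto a(u)\eps_u$, $\phi_v\mapsto b(v)\phi_v$. Define
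$\C(\U,\V)$-linear derivations of $\A$ by
\[
 \dd_h\eps_u=-\alpha_u(h)\,u\,\eps_u,\qquad \dd_h\phi_v=\alpha_v(h)\,v\,\phi_v .
\]
By Lemma \ref{lem:hom} below there are homomorphisms $Y^\pm\to\A$ with
\begin{equation}\label{hom}
 x^-_{i,n}\mapsto\sum_{u\in\U_i}u^n\eps_u,\qquad
 x^+_{i,n}\mapsto\sum_{v\in\V_i}v^n\phi_v .
\end{equation}
They carry $\ad T(h)$ to $\dd_h$. Let $\he_\beta$ and $\hp_\beta$ be the images
of $x^-_\beta$ and $x^+_\beta$. For simple roots we write $\he_i$, $\hp_i$.

For any module $X$ define $Z_X\in\End X\otimes\A$ as the solution with
constant term $1$ of
\begin{equation}\label{defZ}
 \dd Z_X+[T,Z_X]=\bigl(r(\he,x^+)+r(x^-,\hp)+r(\he,\hp)\bigr)Z_X .
\end{equation}
This is a finite recursion. The bracket on the right raises the degree in
$\eps,\phi$. The left side acts on the coefficient of $\eps_I\phi_J\ne1$ by
$\sum_{v\in J}v-\sum_{u\in I}u+\ad T$, which is invertible over $\C(\U,\V)$. Put
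\[
 F_X=Z_X|_{\eps=0},\qquad E_X=\bigl(Z_X|_{\phi=0}\bigr)^{-1}.
\]
The {\em Bethe vectors} and their duals are defined by
\[
 F_M\ket0=\sum_{J\subset\V}\ket J\,\phi_J,\qquad
 \bra0E_M=\sum_{I\subset\U}\eps_I\,\bra I .
\]
For one variable of colour $i$, (\ref{shift}) gives $\ket v=x_i^-(v)\ket0$ and
$\bra u=\bra0x^+_i(u)$. The transposition $x^+\leftrightarrow x^-$,
$\phi_J\leftrightarrow\eps_J$ exchanges the equations for $F_M$ and $E_M$, so
$\bra\V$ is the transpose of $\ket\V$. For the spin-$\frac12$ chain $\ket\V$ is
the usual vector $\prod_vB(v)\ket0$; see (\ref{composite}).

Call a numerical value of $\V$ {\em admissible} if
$v-v'\notin\{0,\pm c_{vv'}\}$ for any two of its variables with $c_{vv'}\ne0$.
Call it {\em regular} on a module if no $v\in\V_i$ is a pole of $\xi_i(z)$ on
that module.

\begin{theo}\label{th:eigen}
Let $\V$ be admissible, regular on $M$ and $X$, and satisfy the Bethe equations
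\begin{equation}\label{bethe}
 \kappa_v\,\psi(v)=\prod_{v'\in\V\setminus v}\frac{f(v,v')}{f(v',v)},
 \qquad v\in\V .
\end{equation}
Then $\ket\V$ is well defined and
\[
 t_X\ket\V=\tr_X\bigl(\kappa\,\xi(\V)L_0\bigr)\ket\V .
\]
\end{theo}

The eigenvalue has the form found for quantum affine algebras in
\cite{FR,FH}. What the theorem adds is the eigenvector, in every type.

\begin{theo}\label{th:norm}
Let $\V=\{v_1,\dots,v_N\}$ be admissible, regular on $M$, and satisfy
(\ref{bethe}). Then
\begin{equation}\label{norm}
 \pair\V\V=(-\hbar)^N\psi(\V)\prod_{j\ne k}f(v_j,v_k)\,\det\M ,
\end{equation}
where, for $j\ne k$,
\[
 \M_{jj}=\frac{\psi'(v_j)}{\psi(v_j)}+\sum_{l\ne j}K_{jl},\qquad
 \M_{jk}=-K_{jk},\qquad
 K_{jk}=\frac{2c_{v_jv_k}}{(v_j-v_k)^2-c_{v_jv_k}^2},
\]
and $K_{jk}=0$ if $c_{v_jv_k}=0$.
\end{theo}

In particular, $\ket\V\ne0$ whenever $\det\M\ne0$. Both theorems are proved in
Section 5.

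%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generating function and $\Lambda$-representation}

In this section and the next no Bethe equations are imposed. The correlators
are the matrices $\bra IL\ket J\in\End X$. Their generating function is
\[
 \bra0E_M\,L\,F_M\ket0=\sum_{I,J}\bra IL\ket J\,\eps_I\phi_J .
\]

\begin{theo}\label{th:gen}
For every $\g$, $M$, $X$ and $L$,
\begin{equation}\label{gen}
 \bra0E_M\,L\,F_M\ket0=Z_X(\psi\eps,\phi)\;L_0\;Z_X(\eps,\psi\phi)^{-1}.
\end{equation}
Equivalently, with the sum over all decompositions $\U=I\sqcup I'$ and
$\V=J\sqcup J'$,
\begin{equation}\label{sum}
 \bra\U L\ket\V=\sum\psi(I)\,\psi(J')\,f(I',I)\,f(J,J')\,
 (Z_X)_{I,J}\,L_0\,(Z_X^{-1})_{I',J'} .
\end{equation}
\end{theo}

Since $Z_X$ does not depend on $M$, the chain enters only through the vacuum
data $\psi$ and $L_0$.

Scalar products correspond to the trivial module $X=\C$ and $L=1$. Write
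$Z=Z_\C$. Then (\ref{sum}) is a sum formula of the kind found in
\cite{Kor,Res,HLPRS,LPR1}, and its highest coefficients are given for every
$\g$ by the finite sum
\[
 Z=\sum_{m\ge0}\bigl(\dd^{-1}\circ r(\he,\hp)\bigr)^m\,1 .
\]
Here $\dd^{-1}$ divides $\eps_I\phi_J$ by $\sum_Jv-\sum_Iu$. It follows that
$Z_{I,J}=0$ unless the pair $(I,J)$ is {\em balanced}, meaning that $I$ and $J$
contain equally many variables of each colour.

For example, $Z_{u,v}=\hbar/(v-u)$ for $u,v$ of the same colour, so that
\begin{equation}\label{one}
 \pair uv=-\hbar\,\ell(u,v),\qquad \ell(u,v)=\frac{\psi(u)-\psi(v)}{u-v}.
\end{equation}
Next let $u_1,v_1$ have colour $i$ and $u_2,v_2$ colour $j\ne i$. Put $c=c_{ij}$,
$\ell_k=\ell(u_k,v_k)$ and $w=(u_1-u_2)(v_1-v_2)$. Then
\[
 \frac{\pair{u_1u_2}{v_1v_2}}{\hbar^2}=\Bigl(1-\frac{c^2}w\Bigr)\ell_1\ell_2
 +\frac cw\Bigl[\bigl(\psi(u_1)+\psi(v_1)\bigr)\ell_2
 +\bigl(\psi(u_2)+\psi(v_2)\bigr)\ell_1\Bigr].
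\]

The separate terms of (\ref{sum}) have poles at $u=v$. The exponential form
removes them. Write locally $\psi_i=e^{\hbar\lambda_i}$ with $\lambda_i$ analytic,
and put $\psi^t=e^{t\hbar\lambda}$. Define a derivation $D$ and an element
$\Lambda\in\A$ by
\[
 D\eps_u=\lambda(u)\eps_u,\qquad D\phi_v=-\lambda(v)\phi_v,\qquad
 \Lambda=\hbar\,(DZ)\,Z^{-1}.
\]
An {\em ordered coordinated partition} of $(\U,\V)$ is a sequence of nonempty
balanced pairs $(I_1,J_1),\dots,(I_m,J_m)$ with $\U=\bigsqcup I_k$ and
$\V=\bigsqcup J_k$.

\begin{theo}\label{th:lambda}
{\rm(a)} For every $\g$ the coefficients $\Lambda_{I,J}$ are linear in $\lambda$
and have no poles at $u=v$, and
\begin{equation}\label{texp}
 \bra0E_MF_M\ket0=\overleftarrow{\exp}\int_0^1
 \Lambda(\psi^t\eps,\psi^{1-t}\phi)\,dt ,
\end{equation}
with larger $t$ standing to the left. Thus, summing over the ordered
coordinated partitions,
\begin{multline}\label{lrep}
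 \pair\U\V=\sum\ \prod_k\Lambda_{I_k,J_k}\ \prod_{k<l}f(I_l,I_k)f(J_k,J_l)\\
 \times\int_{1>t_1>\dots>t_m>0}\ \prod_k\psi(I_k)^{t_k}\psi(J_k)^{1-t_k}\,dt_k .
\end{multline}
{\rm(b)} Let $\g=sl_2$, $\eps(z)=\sum_u\eps_u/(z-u)$ and
$\phi(z)=\sum_v\phi_v/(z-v)$. Then
\begin{equation}\label{log}
 \Lambda=-\oint\frac{dz}{2\pi i}\,\lambda(z)
 \ln\bigl(1+\hbar^2\eps(z)\phi(z)\bigr),
\end{equation}
the contour consisting of small circles around the points of $\U\cup\V$.
For $|I|=|J|=k>0$ this gives
\begin{equation}\label{coef}
 \Lambda_{I,J}=(-\hbar^2)^k\,k!\,(k-1)!\sum_{x\in I\cup J}
 \frac{\lambda(x)}{\prod_{y\in I\cup J,\ y\ne x}(x-y)} .
\end{equation}
\end{theo}

So the logarithm in (\ref{skl}), with its divided differences and integer
coefficients, receives no quantum corrections. Let $\hbar\to0$ in (\ref{lrep})
with $\lambda$ fixed. Then $f\to1$, the integral tends to $1/m!$, and the $m!$
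orderings of a partition contribute equally. Hence $\hbar^{-2|\V|}\pair\U\V$
tends, term by term, to the $\Lambda$-representation of the scalar product in
\cite{Skl}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{th:gen} and \ref{th:lambda}}

The idea is visible for one particle. By (\ref{shift}),
$[T,x^\pm_i(z)]=\pm(z\,x_i^\pm(z)-\hbar x_i^\pm)$. The vacuum expectation of
$[T,x_i^+(u)x_i^-(v)]$ is zero, and therefore
\[
 (u-v)\pair uv=\hbar\bra0x_i^+x^-_i(v)\ket0-\hbar\bra0x^+_i(u)x_i^-\ket0
 =\hbar\bigl(\psi(v)-\psi(u)\bigr).
\]
This is (\ref{one}). Only commutators with $T$ and with $\g$ were needed. We
shall find these commutators for $E_M$ and $F_M$, and obtain from them a linear
equation for the whole generating function.

We first justify (\ref{hom}). The statement is a form of the familiar shuffle
realization of Drinfeld currents \cite{Enr}; we include a proof.

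\begin{lem}\label{lem:hom}
The assignments (\ref{hom}) respect (\ref{quad}) and (\ref{serre}).
\end{lem}

\begin{proof}
It suffices to treat $x^+$, since the other case differs by $\hbar\mapsto-\hbar$.
Relation (\ref{quad}) follows from
$(v-w-c_{vw})\phi_v\phi_w=(v-w+c_{vw})\phi_w\phi_v$.

Let $J$ consist of $k$ variables of colour $i$, and put $c=c_{ii}$. Expanding
the partial fraction decomposition of $\prod_{v\in J}(1+c/(z-v))$ at $z=\infty$
gives
\begin{equation}\label{sums}
 \sum_{v\in J}f(v,J\setminus v)=k,\qquad
 \sum_{v\in J}v\,f(v,J\setminus v)=\sum_{v\in J}v+\frac{k(k-1)}2\,c .
\end{equation}
The same holds for $f(J\setminus v,v)$ with $-c$ in place of $c$. For $w$ of
colour $j\ne i$ it follows that
\[
 \sum_{v\in J}(v-w)\bigl[f(v,J\setminus v)f(v,w)-f(J\setminus v,v)f(w,v)\bigr]
 =k\bigl(2c_{ij}+(k-1)c\bigr).
\]
By induction on $k$,
\[
 (\ad\hp_i)^k\phi_w=k!\prod_{l=0}^{k-1}(2c_{ij}+lc)
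 \sum_{J\subset\V_i,\ |J|=k}\frac{\phi_{J\cup w}}{\prod_{v\in J}(v-w)} .
\]
This vanishes for $k=1-2c_{ij}/c$, which is (\ref{serre}) for the zero modes.
For other modes the coefficient of $\phi_{J\cup w}$ is only multiplied by $w^m$
and by a symmetric polynomial in $J$.
\end{proof}

We use the following result \cite[Theorem 4.1 and \S\S3.3--3.4]{GTW}. There is
a series $\J(s)\in(Y^-\otimes Y^+)[[s^{-1}]]$ of total weight zero, whose
component of weights $(0,0)$ is $1$, such that for all $h$ and $i$
\begin{align*}
 \bigl[(T(h)+sh)\otimes1+1\otimes T(h),\,\J\bigr]
   &=r_h(x^-\otimes1,1\otimes x^+)\,\J,\\
 \Delta(x^+_i)\,\J&=\J\Bigl(x_i^+\otimes1
   +\sum_{n\ge0}\frac1{n!}\,\xi_i^{(n)}(-s)\otimes x^+_{i,n}\Bigr),\\
 \Delta(x^-_i)\,\J&=\J\Bigl(1\otimes x_i^-
   +\sum_{n\ge0}\frac1{n!}\,x^-_{i,n}\otimes\xi_i^{(n)}(s)\Bigr).
\end{align*}
Here $\xi_i^{(n)}$ is the $n$-th derivative. In the notation of \cite{GTW},
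$\J={\cal R}^-(s)^{-1}$, and the brackets on the right of the last two lines
are the deformed Drinfeld coproducts of $x_i^\pm$.

\begin{lem}\label{lem:twist}
For all $h\in\h$,
\begin{equation}\label{allh}
 \dd_hZ=r_h(\he,\hp)\,Z .
\end{equation}
On any module $X$,
\begin{align}
 (x_i^++\hp_i)F_X&=F_X\,y_i^+,&
 y_i^+&=x_i^++\sum_{v\in\V_i}\xi(v)\phi_v,\label{yF}\\
 E_X(x_i^-+\he_i)&=y_i^-E_X,&
 y_i^-&=x_i^-+\sum_{u\in\U_i}\xi(u)\eps_u.\label{yE}
\end{align}
\end{lem}

\begin{proof}
Let the first factor of $\J(s)$ act on $X$ and apply (\ref{hom}) to the second.
Since $\J$ has weight zero, the term $sh$ has the effect of replacing each $v$
by $v-s$ in $\dd_h$. This shift does not change (\ref{alg}). By uniqueness of
the solution of (\ref{defZ}), the image of $\J(s)$ is the expansion at $s=\infty$
of $F_X$ with shifted variables. The second equation for $\J$ becomes the
expansion of (\ref{yF}) with shifted variables. Both sides are rational in $s$,
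so (\ref{yF}) holds.

If instead (\ref{hom}) is applied to the first factor and the second acts on
$X$, the image is $E_X^{-1}$ with $u$ replaced by $u+s$, and the third equation
gives (\ref{yE}). Applying (\ref{hom}) to both factors gives (\ref{allh}).
\end{proof}

Each $x^\pm_\beta$ is a Lie polynomial in the $x_i^\pm$. Let $y^\pm_\beta$ be the
same polynomial in the $y^\pm_i$. Then the first equalities in (\ref{yF}) and
(\ref{yE}) hold with $\beta$ in place of $i$.

\begin{proof}[Proof of Theorem \ref{th:gen}]
Let $\A$ act on itself by left multiplication, and consider on $X\otimes\A$ the
operator
\[
 H_X=\dd+T-r(\he,x^+)-r(x^-,\hp)-r(\he,\hp).
\]
Equation (\ref{defZ}) says that $H_XZ_X=Z_X(\dd+T)$, and (\ref{mon}) implies
\begin{equation}\label{LH}
 L\,H_{X\otimes M}=H_{M\otimes X}\,L .
\end{equation}
Indicating by a subscript the space on which an operator acts, we have from
(\ref{cop})
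\[
 H_{X\otimes M}=\bigl[\dd+T_M-r(x_M^-,\hp)\bigr]
 +T_X-r(\he,x_X^+)-r(\he+x_X^-,\,x_M^++\hp).
\]
Move $F_M$ through the square bracket by its defining equation and through the
last term by (\ref{yF}). This gives
\begin{equation}\label{HF}
 H_{X\otimes M}F_M
 =F_M\bigl(\dd+T_M+T_X-r(\he,x_X^+)-r(\he+x_X^-,\,y_M^+)\bigr).
\end{equation}
On $\ket0\otimes\A$ the operator $y^+_i$ acts as $\sum_{v\in\V_i}\psi(v)\phi_v$, so
$y^+_\beta$ acts as $\hp_\beta(\psi\phi)$. Hence
\begin{equation}\label{right}
 H_{X\otimes M}\,F_M\ket0=F_M\ket0\,\bigl(T_0+H_X(\eps,\psi\phi)\bigr).
\end{equation}
In the same way, the grouping
\[
 H_{M\otimes X}=\bigl[\dd+T_M-r(\he,x_M^+)\bigr]
 +T_X-r(x_X^-,\hp)-r(\he+x_M^-,\,x_X^++\hp)
\]
and (\ref{yE}) give
\begin{equation}\label{left}
 \bra0E_M\,H_{M\otimes X}=\bigl(T_0+H_X(\psi\eps,\phi)\bigr)\bra0E_M .
\end{equation}

Let $G=\bra0E_MLF_M\ket0$. Placing (\ref{LH}) between $\bra0E_M$ and $F_M\ket0$
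and using (\ref{right}) and (\ref{left}), we obtain
\[
 G\,H_X(\eps,\psi\phi)=H_X(\psi\eps,\phi)\,G .
\]
Therefore $Z_X(\psi\eps,\phi)^{-1}G\,Z_X(\eps,\psi\phi)$ commutes with $\dd+T$.
Since $\dd+\ad T$ is invertible on every nonconstant term, this element equals
its constant term, which is $L_0$.
\end{proof}

Suppose that $X$ also has a vacuum $\ket0_X$, and multiply (\ref{right}) at
$\eps=0$ by $F_X(\psi\phi)\ket0_X$ on the right. Uniqueness then gives
\begin{equation}\label{composite}
 F_{X\otimes M}\,\ket0_X\otimes\ket0=F_M(\phi)\,F_X(\psi\phi)\,\ket0_X\otimes\ket0 .
\end{equation}
For $sl_2$ this is the standard rule for $\prod B(v)\ket0$ in a composite chain
\cite{KBI}, normalized by $a=\psi$, $d=1$. The two vectors agree on one site of
spin $\frac12$, so they agree on any chain of such sites.

We now study $Z$, beginning with one colour. In the next lemma the values of
$\lambda$ on $\U\cup\V$ are arbitrary, and $\oint\lambda\,(\cdot)$ stands for
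$\sum_{x\in\U\cup\V}\lambda(x)\Res_{z=x}(\cdot)$. All poles in $z$ are simple,
because $\eps_u$ and $\phi_v$ occur at most once in a nonzero monomial.

\begin{lem}\label{lem:log}
If all variables have colour $i$ and $c=c_{ii}$, then
\[
 DZ=WZ,\qquad W=-\frac1c\oint\lambda\,\ln\bigl(1+\hbar c\,\eps(z)\phi(z)\bigr).
\]
\end{lem}

\begin{proof}
Write $\he=\he_i$, $\hp=\hp_i$, $e=\eps(z)$, $g=\phi(z)$. The equation for $Z$ is
$\dd Z=\hbar\he\hp Z$. Directly from the definitions,
\[
 \dd e=\he-ze,\qquad \dd g=zg-\hp,\qquad [\he,e]=ce^2,\qquad [\hp,g]=-cg^2 .
\]
Put $A_k=e^{k-1}\he\,g^k-e^kg^{k-1}\hp+c(k-1)e^kg^k$. These relations give
\[
 \dd(e^kg^k)=kA_k,\qquad [\he\hp,\,e^kg^k]=-kc\,A_{k+1}.
\]
Hence the following finite sum telescopes:
\[
 \bigl(\dd-\hbar\ad(\he\hp)\bigr)\ln(1+\hbar c\,eg)
 =\sum_{k\ge1}(-1)^{k-1}(\hbar c)^k(A_k+\hbar cA_{k+1})=\hbar cA_1 .
\]
Since $\oint\lambda A_1=-D(\he\hp)$, we get
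$\dd W-\hbar[\he\hp,W]=\hbar D(\he\hp)$. It follows that $P=DZ-WZ$ satisfies
$\dd P=\hbar\he\hp P$. Its constant term is zero, so $P=0$.
\end{proof}

Call {\em structural} the hyperplanes $u=u'$ and $v=v'$ on which a structure
constant in (\ref{alg}) has a pole.

\begin{lem}\label{lem:poles}
For any $\g$, the poles of $Z^{\pm1}$ lie on the structural hyperplanes and on
the hyperplanes $u=v$ with $u,v$ of the same colour. For each such pair
\begin{equation}\label{fact}
 Z=\Zr\Bigl(1-\frac{\hbar\,\eps_u\phi_v}{u-v}\Bigr),
\end{equation}
where $\Zr^{\pm1}$ have no pole along $u=v$.
\end{lem}

\begin{proof}
Let $\Pi$ be an irreducible, non-structural hypersurface along which $Z$ has a
pole. The leading Laurent coefficient $Z^\circ$ of $Z$ along $\Pi$ satisfies
(\ref{allh}) on $\Pi$. Let $\eps_I\phi_J$ be a monomial of lowest degree in
$Z^\circ$. By (\ref{allh}) it is annihilated on $\Pi$ by every $\dd_h$. So for
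each colour $i$ occurring in $I\cup J$ the linear form
$\sum_{J\cap\V_i}v-\sum_{I\cap\U_i}u$ vanishes on $\Pi$. These forms are
independent and $\Pi$ has codimension one. Hence only one colour occurs, and
$\Pi$ is the hyperplane $\sum_Jv=\sum_Iu$.

The coefficient $Z_{I,J}$ can then be computed with one colour. Apply Lemma
\ref{lem:log} with $\lambda$ equal to $1$ at one point of $I$ and to $0$
elsewhere. It gives $Z_{I,J}=(WZ)_{I,J}$. By induction on $|I|$, the
denominator of $Z_{I,J}$ is a product of differences of two variables.
Therefore $I=\{u\}$ and $J=\{v\}$. Since $Z_{u,v}=-\hbar/(u-v)$, the pole of $Z$ is
simple, and we may take $Z^\circ=(u-v)Z|_{u=v}$.

At a generic point of $\Pi$ the only monomials annihilated by all $\dd_h$ are $1$
and $\eps_u\phi_v$. A solution of (\ref{allh}) on $\Pi$ is thus determined by
its coefficients at these two monomials. Let $Z'$ be $Z$ with $\eps_u=\phi_v=0$.
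Then $-\hbar Z'\eps_u\phi_v$ is a solution with the same two coefficients as
$Z^\circ$, so the two are equal. Consequently
\[
 \Zr=Z\Bigl(1+\frac{\hbar\,\eps_u\phi_v}{u-v}\Bigr)=Z+\frac{\hbar Z'\eps_u\phi_v}{u-v}
\]
has no pole along $\Pi$. The inverses of $Z$ and $\Zr$ are finite geometric
series, so they acquire no new non-structural poles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lambda}]
Linearity in $\lambda$ is clear. By (\ref{fact}),
\[
 \Lambda=\hbar\,(D\Zr)\Zr^{-1}
 -\hbar^2\,\frac{\lambda(u)-\lambda(v)}{u-v}\,\Zr\,\eps_u\phi_v\,\Zr^{-1},
\]
which has no pole at $u=v$. Put
$G(t)=Z(\psi^t\eps,\psi^{1-t}\phi)\,Z(\eps,\psi\phi)^{-1}$. Then
\[
 G(0)=1,\qquad G'(t)=\Lambda(\psi^t\eps,\psi^{1-t}\phi)\,G(t),
\]
and $G(1)=\bra0E_MF_M\ket0$ by Theorem \ref{th:gen}. This proves (\ref{texp}).
The series for the ordered exponential terminates, and by (\ref{alg}) its
coefficient of $\eps_\U\phi_\V$ is (\ref{lrep}).

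Formula (\ref{log}) is Lemma \ref{lem:log} with $c=\hbar$. The first identity in
(\ref{sums}) gives
$\phi(z)^k=k!\sum_{|J|=k}\phi_J\prod_{v\in J}(z-v)^{-1}$, and likewise for
$\eps(z)^k$. Expanding the logarithm yields (\ref{coef}).
\end{proof}

The same differentiation applies to every correlator with invertible
$L_0=e^q$. Inserting $e^{tq}$ between the two factors of $G(t)$, with $Z_X$ in
place of $Z$, shows that (\ref{gen}) is the ordered exponential (\ref{texp})
with $\Lambda$ replaced by $(\hbar DZ_X+Z_Xq)Z_X^{-1}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eigenvectors and Gaudin's determinant formula}

We first check that numerical values may be substituted for the variables.

\begin{lem}\label{lem:reg}
The coefficients of $F_X^{\pm1}$ and $E_X^{\pm1}$ are holomorphic at every
admissible point that is regular on $X$.
\end{lem}

\begin{proof}
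Suppose that $F_X$ has a pole along a non-structural hypersurface along which
no $\xi(v)$ has a pole. Its leading Laurent coefficient satisfies (\ref{yF}).
Let $P\phi_J$ be a nonzero term of lowest degree in it; then $J\ne\emptyset$.
Equation (\ref{yF}) gives $[x_i^+,P]=0$ for all $i$. So $P$ is a highest vector
of the finite-dimensional $\g$-module $\End X$. But its weight
$-\sum_{v\in J}\alpha_v$ is not dominant, a contradiction. For $E_X$ use
(\ref{yE}) and lowest vectors. The inverses are finite geometric series.
\end{proof}

Let $\Tr P=P_{\U,\V}$, and put
\[
 \sigma(v)=\frac{f(v,\V\setminus v)}{f(\V\setminus v,v)},\qquad
 \sigma(u)=\frac{f(u,\U\setminus u)}{f(\U\setminus u,u)} .
\]
By (\ref{alg}), $\Tr(\phi_vP)=\sigma(v)\Tr(P\phi_v)$ and
$\Tr(\eps_uP)=\sigma(u)^{-1}\Tr(P\eps_u)$. Hence
\begin{equation}\label{cyc}
 \Tr\bigl(R(\eps,\phi)\,P\bigr)=\Tr\bigl(P\,R(\sigma^{-1}\eps,\sigma\phi)\bigr),
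 \qquad P,R\in\A .
\end{equation}
The Bethe equations read $\kappa_v\psi(v)=\sigma(v)$. They are what is needed
to cancel two mutually inverse factors standing at opposite ends of a trace.
A related observation, that on shell the two orders of the coproduct give
proportional Bethe vectors, appears in \cite{LPR1}.

\begin{proof}[Proof of Theorem \ref{th:eigen}]
Take $\U=\emptyset$ and, for the moment, keep the variables $v$ independent.
Define $\Phi\in\End X\otimes M\otimes\A$ by
\begin{equation}\label{Phi}
 L\,F_M\ket0=F_X(\phi)\;\Phi\;F_X(\psi\phi)^{-1}.
\end{equation}
Combining (\ref{LH}), (\ref{right}), and (\ref{HF}) with $X$ and $M$
interchanged, we get
\begin{equation}\label{eqPhi}
 \dd\Phi+[T_X,\Phi]+(T_M-T_0)\Phi=r(x^-_M,y^+_X)\,\Phi .
\end{equation}

Let $\Phi^\gamma_J$ be the part of the coefficient of $\phi_J$ that has weight
$\gamma$ in $\End X$. We claim that $\Phi_J^\gamma=0$ unless $\gamma\ge0$, that is,
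unless $\gamma$ is a sum of positive roots or zero. For $J=\emptyset$ this holds
because $\Phi_\emptyset=L\ket0$ and $L$ preserves the total weight. For
$J\ne\emptyset$ the operator on the left of (\ref{eqPhi}) is invertible and
preserves $\gamma$. Every monomial in $y^+_\beta$ raises $\gamma$ or enlarges $J$,
and lowers neither. So $\Phi_J^\gamma$ is a linear expression in the
$\Phi_{J'}^{\gamma'}$ with $\gamma'\le\gamma$, $J'\subset J$ and
$(\gamma',J')\ne(\gamma,J)$. The claim follows by induction.

By the claim, the monomials of $y^+_\beta$ that contain some $x_i^+$ do not
contribute to the weight zero part of (\ref{eqPhi}). Thus $\Phi^0$ satisfies
(\ref{eqPhi}) with $y_X^+$ replaced by $\hp(\xi\phi)$, where $\xi$ acts on $X$.
Its constant term is $L_0\otimes\ket0$, and the constant term of the equation
gives $[T_X,L_0]=0$. The operators $\xi(v)$ commute with each other and with
$T_X$. Comparison with the equation for $F_M\ket0$ therefore gives
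\begin{equation}\label{Phi0}
 \Phi^0=\sum_J\xi(J)L_0\otimes\ket J\,\phi_J .
\end{equation}

By Lemma \ref{lem:reg} we may now substitute the given solution of
(\ref{bethe}) into (\ref{Phi}) and (\ref{Phi0}). The coefficient of $\phi_J$ in
$F_X$ has weight $-\sum_J\alpha_v$, so $\kappa F_X(\phi)=F_X(\kappa^{-1}\phi)\kappa$.
Using (\ref{cyc}) and the cyclicity of $\tr_X$,
\[
 t_X\ket\V=\Tr\tr_X\bigl(\kappa LF_M\ket0\bigr)
 =\Tr\tr_X\bigl(\kappa\,\Phi\,F_X(\psi\phi)^{-1}F_X(\kappa^{-1}\sigma\phi)\bigr).
\]
The last two factors cancel by the Bethe equations. Only $\Phi^0$ contributes
to the remaining trace, and (\ref{Phi0}) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:norm}]
We use Korepin's scheme \cite{Kor}, a recurrence together with a vanishing
condition. Both will come from the generating function.

Let $\U=\{u_1,\dots,u_N\}$, with $u_j$ of the same colour as $v_j$. Put
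\[
 G=Z(\psi\eps,\phi)Z(\eps,\psi\phi)^{-1},\qquad
 \psi(v_j)=a_j,\qquad \psi(u_j)=a_j\bigl(1+(u_j-v_j)\eta_j\bigr),
\]
and regard $a_j$ and $\eta_j$ as independent variables. Then $G$ is a polynomial
in them. By Lemma \ref{lem:poles} and admissibility, the only possible polar
hypersurfaces of $G$ through the point $\U=\V$ are $u_k=v_k$. Applying
(\ref{fact}) to this pair, with $p_k=\eps_{u_k}\phi_{v_k}$, we find
\begin{equation}\label{Greg}
 G=\Zr(\psi\eps,\phi)\,\bigl(1-\hbar a_k\eta_kp_k\bigr)\,\Zr(\eps,\psi\phi)^{-1}.
\end{equation}
So these poles are absent, and $\Tr G$ has a value $\N(\V;a,\eta)$ at $\U=\V$.
By Theorem \ref{th:gen} and Lemma \ref{lem:reg}, this value equals $\pair\V\V$
when $\eta_j=\psi'(v_j)/\psi(v_j)$.

Let $\M(\eta)$ be $\M$ with $\eta_j$ in place of $\psi'(v_j)/\psi(v_j)$. We prove
by induction on $N$ that, for admissible $\V$, $a_j=\kappa_{v_j}^{-1}\sigma(v_j)$
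and all $\eta$,
\begin{equation}\label{ind}
 \N(\V;a,\eta)=(-\hbar)^N\prod_ja_j\prod_{j\ne l}f(v_j,v_l)\,\det\M(\eta).
\end{equation}
For $N=0$ both sides equal $1$. Let $N\ge1$.

{\em Recurrence.} At $u_k=v_k$ only the middle factor in (\ref{Greg}) depends on
$\eta_k$. Let primes denote the removal of $u_k$ and $v_k$. Then, at $u_k=v_k$,
\[
 \frac{\partial G}{\partial\eta_k}
 =-\hbar a_k\,Z'(\psi\eps,\phi)\;p_k\;Z'(\eps,\psi\phi)^{-1}.
\]
Let $\U'=I\sqcup I'$ and $\V'=J\sqcup J'$. Inserting $p_k$ between $\eps_I\phi_J$ and
$\eps_{I'}\phi_{J'}$ multiplies the top coefficient of their product by
\[
 f(v_k,I)f(I',v_k)f(J,v_k)f(v_k,J')
 =f(\U',v_k)f(\V',v_k)\,\frac{f(v_k,I)}{f(I,v_k)}\,\frac{f(v_k,J')}{f(J',v_k)} .
\]
The sets $I$ and $J'$ are those that carry the factors $\psi$ in (\ref{sum}).
So the two fractions amount to replacing $\psi(x)$ by $\psi(x)f(v_k,x)/f(x,v_k)$.
Letting $\U'\to\V'$ we obtain
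\begin{gather*}
 \frac{\partial}{\partial\eta_k}\N(\V;a,\eta)
 =-\hbar a_k\,f(\V',v_k)^2\,\N(\V';\tilde a,\tilde\eta),\\
 \tilde a_j=a_j\frac{f(v_k,v_j)}{f(v_j,v_k)},\qquad \tilde\eta_j=\eta_j+K_{jk}.
\end{gather*}
The values $\tilde a_j$ satisfy the Bethe equations for $\V'$, so the induction
hypothesis applies. The matrix built from $\V'$ and $\tilde\eta$ is $\M(\eta)$
without its $k$-th row and column, and its determinant is
$\partial\det\M/\partial\eta_k$. Moreover,
\[
 a_k\,f(\V',v_k)^2\prod_{j\ne k}\tilde a_j=f(\V',v_k)f(v_k,\V')\prod_ja_j .
\]
Hence the two sides of (\ref{ind}) have the same derivative in every $\eta_k$.

{\em Vanishing.} It remains to compare them at $\eta=0$. The rows of $\M(0)$ sum
to zero, so the right side vanishes. For the left side take $u_j=v_j+\delta$ with
one small $\delta\ne0$. Then $Z$ is finite by Lemma \ref{lem:poles}, and
$\sigma(u_j)=\sigma(v_j)$. Since $\eta=0$, we have $\psi=\kappa^{-1}\sigma$ on both
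$\U$ and $\V$. By (\ref{cyc}),
\[
 \Tr G=\Tr\bigl(Z(\eps,\psi\phi)^{-1}Z(\kappa^{-1}\eps,\sigma\phi)\bigr).
\]
As $Z$ contains only balanced pairs,
$Z(\kappa^{-1}\eps,\sigma\phi)=Z(\eps,\psi\phi)$. Thus $\Tr G=\Tr1=0$. Letting
$\delta\to0$ gives $\N(\V;a,0)=0$, which completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

Sklyanin's method extends to the XXX chain once the parameters of expansion
obey the exchange relations (\ref{alg}). Formula (\ref{gen}) replaces the
reordering of the Gauss factors in \cite{Skl}, and it can be viewed as a vacuum
expectation of the cocycle identity of \cite{GTW}. The entries of the
$R$-matrix never appear in the proofs, which is why all types are covered
together. The logarithm (\ref{log}) is related to Zhang's Theta series
\cite{Zh}, which for $sl_2$ is an exponential of $x^-_0\otimes x^+_0$. His
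formula suggested Lemma \ref{lem:log}.

Several questions are left open. We have not treated the XXZ chain, which is
the other half of the question in \cite{Skl}. The twist for that case is
available \cite{EKP}, but (\ref{cop}) has to be replaced. In higher rank our
$\Lambda$ is given by a finite recursion, and we have no closed formula like
(\ref{log}); the results of \cite{Mil} may lead to one in type $A$. We have not
identified our Bethe vectors in higher rank with those of \cite{HLPRS,LPR2},
and no proof here depends on such an identification. Finally, Theorems
\ref{th:eigen} and \ref{th:norm} say nothing about non-admissible or
non-regular solutions of the Bethe equations, or about completeness.

\end{document}
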